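\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dom}{\leq_{dom}}
\newcommand{\sbar}{\overline\sigma}
\newcommand{\tbar}{\overline\tau}
\newcommand{\trest}{\tau\backslash\tau_1}
\newcommand{\tbarrest}{\overline\tau\backslash\overline\tau_1}

\begin{document}

\title[A skew Schur function difference formula]{A short proof of the King--Welsh--van Willigenburg formula for skew Schur function differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05}
\keywords{Coarsening, ribbon, Schur positive, skew Schur function}

\begin{abstract}
King, Welsh and van Willigenburg expressed a certain difference of skew Schur functions as a sum of skew Schur functions. Their formula is proved here by expanding both sides over the coarsenings of a composition, after which the unwanted terms cancel by an interchange of two parts. The argument starts from the tableau definition and gives a formula with two further parameters. This one formula covers every step needed for the Schur positivity of ribbon differences conjectured by McNamara.
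\end{abstract}
\maketitle

\section{Introduction}

A number of families of Schur positive differences of skew Schur functions are now known, see for example \cite{KWvW,LPP,McNvW,TvW}. The main theorem of King, Welsh and van Willigenburg \cite[Theorem 2.13]{KWvW} is an unusually explicit result of this kind. It concerns the difference that arises when a box is moved from the last to the first of $n$ equal rows forming a ribbon, and it writes this difference as a sum of at most $2n-2$ skew Schur functions.

The only proof of this formula that we know is the original one. It begins with a four-case relation for moving a box between adjacent rows, obtained by jeu de taquin or by Jacobi--Trudi determinants. That relation is extended and then specialised to four corollaries. These are combined into two long identities, which are applied alternately, with a final step depending on the parity of $n$.

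In this paper we compare the two sides directly, and need neither the box-moving relations nor the iteration. Both sides are signed sums over compositions in which all parts but one are divisible by the common row length. The left side compares the compositions whose exceptional part is first with those where it is last. The right side compares first with second, and second last with last. The second and second last positions contribute equally because complete symmetric functions commute, and this proves the formula.

The rest of this section fixes notation. In Section~\ref{sec:diff} we prove one elementary lemma and then Theorem~\ref{main}, which contains the full formula of \cite{KWvW} as Corollary~\ref{KWvW}. In Section~\ref{sec:pos} we recover the Schur positivity results that follow from it.

\subsection{Compositions and diagrams}

A \emph{composition} $\alpha$ is a finite, possibly empty, sequence of positive integers. Its sum is $|\alpha|$, its length is $\ell(\alpha)$, and $a^k$ stands for $k$ consecutive parts equal to $a$. We write $\gamma\succeq\alpha$, and call $\gamma$ a \emph{coarsening} of $\alpha$, if $\gamma$ arises by dividing $\alpha$ into blocks of consecutive parts and summing each block.

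Skew diagrams are drawn in English notation, with empty rows and columns discarded. As in \cite{KWvW}, we write $(\alpha\,|\,\beta)$ for the diagram whose $i$th row from the top has $\alpha_i$ boxes, and whose $i$th and $(i+1)$th rows share $\beta_i$ columns. A composition $\alpha$ is identified with the \emph{ribbon} $(\alpha\,|\,1^{\ell(\alpha)-1})$. In particular, a positive integer is identified with a single row.

There are two standard ways to join diagrams $D$ and $E$; see \cite{RSvW}, where the factors are written in the opposite order. In the \emph{concatenation} $D\cdot E$, the last box of the top row of $E$ lies immediately below the first box of the bottom row of $D$. In the \emph{near concatenation} $D\odot E$, it lies immediately to the left of that box. For example,
\[
(1,2)\cdot(3,4)=(1,2,3,4),\qquad (1,2)\odot(3,4)=(1,5,4).
\]
Strings of these operations need no brackets. An empty factor, such as a row of length $0$, is simply dropped.

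\subsection{Tableaux and skew Schur functions}

A \emph{semistandard Young tableau} (SSYT) of shape $D$ fills the boxes of $D$ with positive integers, weakly increasing along rows and strictly increasing down columns. The \emph{skew Schur function} $\{D\}$ is the sum, over all such tableaux, of the monomial having one factor $x_i$ for each entry $i$. For $D=(\alpha\,|\,\beta)$ we write $\{\alpha\,|\,\beta\}$.

A row of length $k$ gives the \emph{complete symmetric function} $h_k$, with $h_0=1$. A ribbon $\alpha$ gives the \emph{ribbon Schur function} $r_\alpha$, and the Young diagram of a partition $\lambda$ gives the \emph{Schur function} $s_\lambda$. A non-negative linear combination of Schur functions is called \emph{Schur positive}.

\section{Differences of skew Schur functions}\label{sec:diff}

The rows above and below the part of the diagram that changes are subject to the same conditions as in \cite[Hypothesis 2.1]{KWvW}.

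\begin{hypothesis}\label{hyp}
The compositions $\sigma$ and $\tau$ have lengths $s\ge0$ and $t\ge0$. The sequences $\sbar$ and $\tbar$ consist of $s$ and $t$ non-negative integers respectively, and
\begin{enumerate}
\item $\sbar_i\le\min\{\sigma_i,\sigma_{i+1}\}$ for $1\le i<s$, while $\sbar_s=1$ if $s>0$;
\item $\tbar_i\le\min\{\tau_{i-1},\tau_i\}$ for $1<i\le t$, while $\tbar_1=1$ if $t>0$.
\end{enumerate}
\end{hypothesis}

We write $\trest$ and $\tbarrest$ for $\tau$ and $\tbar$ with their first entries deleted.

\subsection{Cutting a diagram between two rows}

For non-empty diagrams $D,E$ and an integer $z\ge0$, let $D*_zE$ be the diagram formed by placing $z\odot E$ below $D\odot z$ so that the two rows that meet share $z+1$ columns. The next lemma is a tableau form of the cofactor expansion that appears in the proof of \cite[Lemma 2.4]{KWvW}. We prove it by the exchange of tails familiar from lattice paths \cite{GV}.

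\begin{lemma}\label{cut}
If $D$ and $E$ are non-empty and $z\ge0$, then
\[
\{D*_zE\}=\{D\odot z\}\{z\odot E\}-h_z\{D\odot z\odot E\}.
\]
\end{lemma}

\begin{proof}
Fix an SSYT of shape $D$ whose bottom row begins with $d$, and one of shape $E$ whose top row ends with $e$. Their extensions to $D\odot z$ and $z\odot E$ are given by pairs $(u,v)$ of words of length $z$ such that $ud$ and $ev$ are weakly increasing. In $D*_zE$ these words are aligned as
\[
\begin{matrix}
 &u_1&u_2&\cdots&u_z&d&\cdots\\
\cdots&e&v_1&\cdots&v_{z-1}&v_z&
\end{matrix}
\]
Put $v_0=e$ and $u_{z+1}=d$. The filling fails to be semistandard exactly when $v_i\le u_{i+1}$ for some $0\le i\le z$, and we then call $(u,v)$ \emph{bad}. The extensions counted by $h_z\{D\odot z\odot E\}$ are the pairs $(u',v')$ of words of length $z$ such that $u'$ and $ev'd$ are weakly increasing. For these put $v'_0=e$, $v'_{z+1}=d$ and $u'_{z+1}=\infty$. It suffices to match them with the bad pairs, preserving the multiset of letters.

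Given a bad pair, take the least $i\ge0$ with $v_i\le u_{i+1}$ and exchange the tails that follow the $i$th letters:
\[
u'=u_1\cdots u_i\,v_{i+1}\cdots v_z,\qquad v'=v_1\cdots v_i\,u_{i+1}\cdots u_z.
\]
Then $ev'd$ is weakly increasing, and so is $u'$, since $u_i<v_{i-1}\le v_{i+1}$ when $0<i<z$. Conversely, given $(u',v')$, take the least $i\ge0$ with $v'_i\le u'_{i+1}$ and exchange tails in the same way to get $(u,v)$. Then $ev$ is weakly increasing, and so is $ud$, since $u'_i<v'_{i-1}\le v'_{i+1}$ when $i>0$.

In both directions the new pair satisfies the selecting inequality at $i$, and the comparisons at smaller indices are unchanged. Hence the second map produces bad pairs, and the two maps are mutually inverse.
\end{proof}

The case $z=0$ is the classical rule \cite[I.5, Example 21(a)]{Macdonald}
\begin{equation}\label{product}
\{D\cdot E\}=\{D\}\{E\}-\{D\odot E\}.
\end{equation}
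Now let $X$ and $Y$ be diagrams, possibly empty, and let $\alpha$ be a non-empty composition. Applying \eqref{product} between each two consecutive rows of $\alpha$, we either separate the rows or merge them with a change of sign. Thus
\begin{equation}\label{coarsen}
\{X\odot\alpha\cdot Y\}=\sum_{(\gamma_1,\ldots,\gamma_m)\succeq\alpha}(-1)^{\ell(\alpha)-m}\,
\{X\odot\gamma_1\}\,h_{\gamma_2}\cdots h_{\gamma_{m-1}}\,\{\gamma_m\cdot Y\},
\end{equation}
where for $m=1$ the product is to be read as $\{X\odot\gamma_1\cdot Y\}$. For empty $X$ and $Y$ this is MacMahon's expansion of $r_\alpha$; see \cite[\S168]{MacMahon} and \cite[Proposition 2.1]{BTvW}.

\subsection{The positive expansion}

The formula of \cite{KWvW} is the case $b=a-1$, $c=1$ of the following theorem.

\begin{theorem}\label{main}
Let $\sigma,\tau,\sbar,\tbar$ be as in Hypothesis~\ref{hyp}, and let $n\ge2$, $a>b\ge1$ and $c\ge1$ be integers. List the positive integers congruent to $b$ or $0$ modulo $a$ in increasing order as
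\[
(z_1,z_2,z_3,z_4,\ldots)=(b,\ a,\ a+b,\ 2a,\ \ldots).
\]
For $1\le j\le n-1$ set
\begin{align*}
A_j&=\{\sigma,z_j+c,z_{j+1},a^{n-1-j},\tau\,|\,\sbar,z_j+1,1^{n-1-j},\tbar\},\\
B_j&=\{\sigma,c\odot(a^{n-1-j},z_{j+1}),z_j+\tau_1,\trest\,|\,\sbar,1^{n-1-j},z_j+1,\tbarrest\},
\end{align*}
except that $B_j=0$ if $t=0$. Then
\begin{equation}\label{maineq}
\begin{split}
&\{\sigma,b+c,a^{n-1},\tau\,|\,\sbar,1^{n-1},\tbar\}\\
&\qquad-\{\sigma,a+c,a^{n-2},b,\tau\,|\,\sbar,1^{n-1},\tbar\}
=\sum_{j=1}^{n-1}(A_j+B_j).
\end{split}
\end{equation}
\end{theorem}

\begin{example}
Take $n=a=3$ and $b=c=1$, so that $(z_1,z_2,z_3)=(1,3,4)$. With $\sigma$ empty and $\tau=(1)$ the theorem reads
\begin{align*}
r_{(2,3,3,1)}-r_{(4,3,1,1)}
&=\{2,3,3,1\,|\,2,1,1\}+\{4,3,2\,|\,1,2\}\\
&\qquad+\{4,4,1\,|\,4,1\}+\{5,4\,|\,4\}.
\end{align*}
Taking coefficients of $x_1x_2\cdots x_9$ gives $3194-728=1737+603+84+42$.
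\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=(\sigma,c\,|\,\sbar)$ and $Y=(\tau\,|\,\tbarrest)$, the latter being empty if $t=0$. For a non-empty composition $\gamma$ write
\[
L(\gamma)=\{X\odot\gamma\},\qquad R(\gamma)=\{\gamma\cdot Y\},\qquad M(\gamma)=\{X\odot\gamma\cdot Y\},
\]
and, if $\gamma$ has $m\ge2$ parts,
\[
[\gamma]=(-1)^{n-m}L(\gamma_1)\,h_{\gamma_2}\cdots h_{\gamma_{m-1}}\,R(\gamma_m).
\]
Put $N=(n-1)a+b$. Let $W_{m,i}$ be the sum of $[\gamma]$ over the compositions $\gamma$ of $N$ with $m$ parts, all divisible by $a$ except the $i$th. For $m\ge3$, interchanging $\gamma_2$ and $\gamma_{m-1}$ does not alter $[\gamma]$, so
\begin{equation}\label{swap}
W_{m,2}=W_{m,m-1}.
\end{equation}

\emph{The left side.} This is $M(b,a^{n-1})-M(a^{n-1},b)$. The coarsenings of $(b,a^{n-1})$ are the compositions of $N$ with all parts but the first divisible by $a$. Those of $(a^{n-1},b)$ are the ones with all parts but the last divisible by $a$. When we apply \eqref{coarsen} the two terms with $m=1$ cancel, leaving
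\begin{equation}\label{left}
\sum_{m\ge2}(W_{m,1}-W_{m,m}).
\end{equation}

\emph{The right side.} Fix $j$, and put $z=z_j$, $\alpha=(z_{j+1},a^{n-1-j})$ and $\beta=(a^{n-1-j},z_{j+1})$. We claim that
\begin{equation}\label{AB}
A_j=L(z)R(\alpha)-h_zM(\alpha),\qquad B_j=h_zM(\beta)-L(\beta)R(z).
\end{equation}
Since $z<z_{j+1}$, there are non-empty diagrams $D,E$ with $X\odot\beta=D\odot z$ and $\alpha\cdot Y=z\odot E$. The first equation is Lemma~\ref{cut} for $A_j=\{X*_zE\}$. If $t>0$ then $B_j=\{D*_zY\}$, so Lemma~\ref{cut} and \eqref{product} give
\begin{align*}
B_j&=L(\beta)\{z\odot Y\}-h_z\{X\odot\beta\odot Y\}\\
&=L(\beta)\bigl(h_z\{Y\}-R(z)\bigr)-h_z\bigl(L(\beta)\{Y\}-M(\beta)\bigr),
\end{align*}
which is the second equation. If $t=0$ then $M=L$ and $R(z)=h_z$, so both sides of the second equation vanish.

Now expand $R(\alpha)$, $M(\alpha)$, $M(\beta)$ and $L(\beta)$ by \eqref{coarsen}. As $z_j+z_{j+1}=ja+b$, the coarsenings of $\alpha$ and of $\beta$ are $(w,\delta)$ and $(\delta,w)$ respectively, where $\delta$ is a possibly empty composition into multiples of $a$, and
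\[
w\in\{z_{j+1},z_{j+1}+a,z_{j+1}+2a,\ldots\},\qquad z+w+|\delta|=N.
\]
With $m=\ell(\delta)+2$, each of these coarsenings has sign $(-1)^{j-1}(-1)^{n-m}$. Hence the pair $w,\delta$ contributes $(-1)^{j-1}\Phi(z,w,\delta)$ to $A_j+B_j$, where
\[
\Phi(z,w,\delta)=
\begin{cases}
\,[z,w,\delta]-[w,z,\delta]+[\delta,z,w]-[\delta,w,z]&\text{if $\delta$ is non-empty;}\\
\,[z,w]-[w,z]&\text{if $\delta$ is empty.}
\end{cases}
\]
The terms in the first line come from the four products in \eqref{AB}, in order. In the second line the two terms $\pm h_zM(w)$ have cancelled.

One of $z,w$, say $p$, is congruent to $b$ modulo $a$, and the other, say $q$, is divisible by $a$. We have $z=p$ precisely when $j$ is odd, and $\Phi$ is antisymmetric in its first two arguments. The contribution is therefore $\Phi(p,q,\delta)$.

Conversely, take any positive $p\equiv b$ and $q\equiv0\pmod a$, and any composition $\delta$ of $N-p-q$ into multiples of $a$. This triple occurs exactly once: $j$ is determined by $z_j=\min\{p,q\}$, the number $w=\max\{p,q\}$ then lies in $\{z_{j+1},z_{j+1}+a,\ldots\}$, and $ja+b\le p+q\le N$ gives $j\le n-1$. Summing $\Phi(p,q,\delta)$ over all such triples, we obtain
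\[
\sum_{j=1}^{n-1}(A_j+B_j)=W_{2,1}-W_{2,2}+\sum_{m\ge3}\bigl(W_{m,1}-W_{m,2}+W_{m,m-1}-W_{m,m}\bigr).
\]
By \eqref{swap} this equals \eqref{left}.
\end{proof}

Sorting the terms by the parity of $j$ puts the formula in its original form.

\begin{corollary}[{\cite[Theorem 2.13]{KWvW}}]\label{KWvW}
Let $\sigma,\tau,\sbar,\tbar$ be as in Hypothesis~\ref{hyp}, and let $a,n\ge2$. Then
\begin{align*}
&\{\sigma,a^n,\tau\,|\,\sbar,1^{n-1},\tbar\}-\{\sigma,a+1,a^{n-2},a-1,\tau\,|\,\sbar,1^{n-1},\tbar\}\\
&=\sum_{k=1}^{\lfloor n/2\rfloor}\{\sigma,ka,ka,a^{n-2k},\tau\,|\,\sbar,ka,1^{n-2k},\tbar\}\\
&\quad+\sum_{k=1}^{\lfloor (n-1)/2\rfloor}\{\sigma,a+1,a^{n-2k-1},ka,ka-1+\tau_1,\trest\,|\,\sbar,1^{n-2k},ka,\tbarrest\}\\
&\quad+\sum_{k=1}^{\lfloor (n-1)/2\rfloor}\{\sigma,ka+1,(k+1)a-1,a^{n-2k-1},\tau\,|\,\sbar,ka+1,1^{n-2k-1},\tbar\}\\
&\quad+\sum_{k=1}^{\lfloor (n-2)/2\rfloor}\{\sigma,a+1,a^{n-2k-2},(k+1)a-1,ka+\tau_1,\trest\\
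&\hspace{16em}|\,\sbar,1^{n-2k-1},ka+1,\tbarrest\}\\
&\quad+\begin{cases}
\{\sigma,\frac{n+1}2a,\frac{n-1}2a+\tau_1,\trest\,|\,\sbar,\frac{n-1}2a+1,\tbarrest\}&\text{for odd $n$;}\\[1mm]
\{\sigma,\frac n2a+1,\frac n2a-1+\tau_1,\trest\,|\,\sbar,\frac n2a,\tbarrest\}&\text{for even $n$.}
\end{cases}
\end{align*}
For $t>0$ there are $2n-2$ terms on the right. For $t=0$ those involving $\tau_1$ are absent, and $n-1$ remain.
\end{corollary}

\begin{proof}
Take $b=a-1$ and $c=1$ in Theorem~\ref{main}, so that $z_{2k-1}=ka-1$ and $z_{2k}=ka$. The first and third sums list the $A_j$ with $j=2k-1$ and $j=2k$ respectively. The second and fourth sums do the same for the $B_j$ with $j\le n-2$. The last term is $B_{n-1}$.
\end{proof}

\section{Schur positivity and ribbons}\label{sec:pos}

Every skew Schur function is Schur positive, by the Littlewood--Richardson rule \cite[I.5, I.9]{Macdonald}. Theorem~\ref{main} therefore has the following consequence.

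\begin{corollary}\label{pos}
Let $\sigma,\tau,\sbar,\tbar$ be as in Hypothesis~\ref{hyp}. For $n\ge2$, $a>b\ge1$ and $c\ge1$, the difference
\[
\{\sigma,b+c,a^{n-1},\tau\,|\,\sbar,1^{n-1},\tbar\}-\{\sigma,a+c,a^{n-2},b,\tau\,|\,\sbar,1^{n-1},\tbar\}
\]
is Schur positive.
\end{corollary}

With $b=a-1$, the cases $n=2$ and $c=1$ are the two assertions of \cite[Theorem 3.1]{KWvW}.

We finish with McNamara's conjecture, using the same reduction to cover relations as \cite{KWvW}. For partitions of the same size, $\mu\dom\lambda$ means that $\mu_1+\cdots+\mu_i\le\lambda_1+\cdots+\lambda_i$ for all $i$, which implies $\ell(\mu)\ge\ell(\lambda)$. If $\lambda$ covers $\mu$ in this order, then $\lambda$ is obtained from $\mu$ by moving one box from some row $k$ to a row $i<k$, where $k=i+1$ or $\mu_i=\mu_k$ \cite{Brylawski}.

\begin{theorem}[{\cite[Theorem 3.3]{KWvW}}]
For partitions $\lambda$ and $\mu$ of $N\ge1$, the difference $r_\mu-r_\lambda$ is Schur positive exactly when $\mu\dom\lambda$ and $\ell(\mu)=\ell(\lambda)$.
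\end{theorem}

\begin{proof}
Suppose that $r_\mu-r_\lambda$ is Schur positive. By \eqref{coarsen}, $r_\lambda$ equals $h_\lambda=h_{\lambda_1}h_{\lambda_2}\cdots$ plus a combination of $h_\nu$ with $\nu$ strictly dominating $\lambda$. Each $h_\nu$ equals $s_\nu$ plus a combination of $s_\rho$ with $\rho$ strictly dominating $\nu$ \cite[I.6]{Macdonald}. Hence $s_\lambda$ has coefficient $1$ in $r_\lambda$, and so must occur in $r_\mu$. The same triangularity applied to $r_\mu$ gives $\mu\dom\lambda$, and thus $\ell(\mu)\ge\ell(\lambda)$. Also, the largest exponent of $x_1$ in $r_\lambda$ is the number of columns of the ribbon, namely $N+1-\ell(\lambda)$, and likewise for $r_\mu$. Since $r_\mu-r_\lambda$ has no negative monomial coefficient, $\ell(\mu)\le\ell(\lambda)$.

For the converse, every partition between $\mu$ and $\lambda$ has their common length, so we may assume that $\lambda$ covers $\mu$. With $i$ and $k$ as above, we have $\mu_i\ge\mu_{i+1}=\cdots=\mu_k=a$, say, and $a\ge2$ because the lengths agree. Apply Corollary~\ref{pos} with $n=k-i+1$, $b=a-1$ and $c=\mu_i-a+1$, taking $\sigma$ and $\tau$ to be the parts of $\mu$ before the $i$th and after the $k$th, and all overlaps equal to $1$.
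\end{proof}

\end{document}
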